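# A maximum principle proof of periodic asymptotics for the equal mitosis equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriel and Martin proved that rescaled measure solutions of the equal mitosis equation with exponential growth converge to a periodic solution, exponentially fast in weighted total variation. Their proof combines a Perron eigenvalue theorem, relative entropy, a compactness argument and Harris's ergodic theorem. We give a short proof that uses none of these. Along each orbit $\{2^jx\}$, the cumulative sums of a solution obey a maximum principle, and the convergence follows by comparison with one explicit function. The proof needs weaker assumptions and gives closed formulas for the constants.

## 1. Introduction

We study the equation
$$\partial_tu(t,x)+\partial_x\big(xu(t,x)\big)+B(x)u(t,x)=4B(2x)u(t,2x),\qquad x>0, \tag{1}$$
in the setting of Gabriel and Martin [GM].

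For a weight $w>0$, let $\mathcal M(w)$ be the space of signed Radon measures on $(0,\infty)$ with $\|\mu\|_{\mathcal M(w)}=\int w\,d|\mu|<\infty$. Write $\dot{\mathcal M}$ when $w(x)=x$. Let $\dot{\mathcal C}$ be the space of continuous $f$ with $f(x)/x$ bounded, and $\dot{\mathcal C}_0$ the subspace where $f(x)/x$ vanishes at $0$ and $\infty$. Put
$$\mathcal Af(x)=xf'(x)+B(x)\big(2f(x/2)-f(x)\big),\qquad T=\log 2,\qquad O(x)=\{2^jx:j\in\mathbb Z\}.$$

A family $(\mu_t)_{t\ge0}\subset\dot{\mathcal M}$ is a *measure solution* of (1) if $t\mapsto\langle\mu_t,f\rangle$ is continuous for all $f\in\dot{\mathcal C}$, and
$$\langle\mu_t,f\rangle=\langle\mu_0,f\rangle+\int_0^t\langle\mu_s,\mathcal Af\rangle\,ds$$
for all $f\in C^1$ such that $f(x)/x$ and $\mathcal Af(x)/x$ are bounded. We use two assumptions.

- **(H1)** $B:(0,\infty)\to[0,\infty)$ is continuous and bounded near $0$.
- **(H2)** $B(x)\to0$ as $x\to0$, and $B(x)\to\infty$ as $x\to\infty$.

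**Theorem.** *Let $\mu_0\in\dot{\mathcal M}$ and assume (H1).*

**(a)** *Equation (1) has a unique measure solution $(\mu_t)$ starting from $\mu_0$.*

*Assume also (H2).*

**(b)** *There is a $T$-periodic family $(\rho_t)\subset\dot{\mathcal M}$ with $\|e^{-t}\mu_t-\rho_t\|_{\dot{\mathcal M}}\to0$. It is the only $T$-periodic family such that $\langle e^{-t}\mu_t-\rho_t,f\rangle\to0$ for all $f\in\dot{\mathcal C}_0$.*

**(c)** *Let $r_1<1<r_2$ and $w(x)=x^{r_1}+x^{r_2}$. If $\mu_0\in\mathcal M(w)$, then $\rho_0\in\mathcal M(w)$ and*
$$\|e^{-t}\mu_t-\rho_t\|_{\mathcal M(w)}\le Ce^{-at}\|\mu_0-\rho_0\|_{\mathcal M(w)}\qquad(t\ge0).$$
*The constants $a>0$ and $C\ge1$ depend only on $r_1,r_2,B$. They are given in (10) and (16).*

**(d)** *The equation*
$$(x\,\mathcal U(x))'+(B(x)+1)\,\mathcal U(x)=4B(2x)\,\mathcal U(2x) \tag{2}$$
*has a unique nonnegative weak solution $\mathcal U_0$ with $\int x\,\mathcal U_0\,dx=1$. It is continuous, and $x^r\mathcal U_0\in L^1\cap L^\infty$ for all real $r$. Put $\omega=2\pi/T$, $\phi_k(x)=x^{1+ik\omega}$ and $\nu_k(dx)=x^{-ik\omega}\mathcal U_0(x)\,dx$. For all $f\in\dot{\mathcal C}$ and $t\ge0$,*
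$$\langle\rho_t,f\rangle=\lim_{N\to\infty}\sum_{k=-N}^N\Big(1-\frac{|k|}N\Big)\langle\mu_0,\phi_k\rangle\langle\nu_k,f\rangle e^{ik\omega t}, \tag{3}$$
$$\langle\rho_t,f\rangle=T\int\Big(\sum_{z\in O(xe^t)}z\,\mathcal U_0(z)f(z)\Big)\,x\,\mu_0(dx). \tag{4}$$

### Previous results

Bell and Anderson [BA] observed that the size distribution in this model does not stabilize. Diekmann, Heijmans and Thieme [DHT] linked this to the eigenvalues $1+ik\omega$. Convergence to a periodic solution, without a rate, was proved by Greiner and Nagel [GN] on a compact size interval, by van Brunt, Almalki, Lynch and Zaidi [BALZ] for monomial $B$, and by Bernard, Doumic and Gabriel [BDG] in a weighted $L^2$ space.

The strongest result we know is [GM, Theorem 1], and we know of no other proof of it. It is the theorem above with the following differences.

- In place of (H2), it assumes that the support of $B$ is a half-line, that $B(x)\le K_0x^{\gamma_0}$ near $0$, and that $K_1x^{\gamma_1}\le B(x)\le K_2x^{\gamma_2}$ near $\infty$, with all constants positive. These conditions imply (H2).
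- The convergence in (b) is only weak-*.
- Formula (3) is stated for $f\in C^1_c$, and (4) is not stated.
- The existence, uniqueness and bounds of $\mathcal U_0$ are quoted from [DG].

Later general work on constructive rates [CGY, FGM] also rests on Doeblin–Harris conditions, and [CGY] excludes equation (1).

### What is new

The main contribution is the proof. The whole long-time analysis follows from one estimate, Proposition 3.

| Step | In [GM] | Here |
|---|---|---|
| Semigroup | Fixed points in sup norm and in $C^1$ norm, then extension to measures | A triangular system of scalar ODEs |
| Exponential rate | Lyapunov condition, minorization, Harris's theorem [HM] | Comparison with one explicit function |
| Existence of the limit | Relative entropy and Arzelà–Ascoli | A geometric series |
| Perron eigenfunction | An input, from [DG] | Read off from the limit |

Beyond calculus and integration theory, we use only the uniform boundedness principle and Fejér's theorem. The latter says that the Cesàro means of the Fourier series of a continuous periodic function converge to it uniformly.

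Several ideas come from earlier work. The reduction to a Markov semigroup, the restriction to the orbits $O(x)$, and the use of duality for uniqueness are in [GM]. Antiderivatives of solutions were used for constant growth speed by Perthame and Ryzhik [PR] and by Laurençot and Perthame [LP]. There the antiderivative satisfies a closed equation when $B$ is constant. We use a discrete antiderivative along an orbit, which satisfies a closed equation for every $B$. In probabilistic terms this is Siegmund duality [S]; see [CJ, CV] for related methods for other processes. Formula (4) is the analogue for measures of a formula obtained by Poisson summation in [BDG].

## 2. Existence and uniqueness

This section uses only (H1). Put $m_t=e^{-t}x\mu_t$ and $f=xg$. Then $\mathcal Af=x(g+Lg)$, where
$$Lg(x)=xg'(x)+B(x)\big(g(x/2)-g(x)\big).$$
Let $C_b$ be the space of bounded continuous functions on $(0,\infty)$, and let $D=\{g\in C_b\cap C^1:Lg\in C_b\}$. By the product rule, $(\mu_t)$ is a measure solution if and only if the $m_t$ are finite signed measures, $t\mapsto\langle m_t,g\rangle$ is continuous for all $g\in C_b$, and
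$$\langle m_t,g\rangle=\langle m_0,g\rangle+\int_0^t\langle m_s,Lg\rangle\,ds\qquad(g\in D). \tag{5}$$
We call such a family a solution of (5).

The operator $L$ describes a size that grows exponentially and is halved at rate $B$. Given $x>0$, set
$$z_n(t)=2^{-n}e^tx,\qquad b_n(t)=B(z_n(t)).$$
Define $p_n=p_n(t,x)$ by $p_n=0$ for $n<0$ and
$$\dot p_n=b_{n-1}p_{n-1}-b_np_n,\qquad p_n(0)=\mathbf 1_{n=0}\qquad(n\ge0). \tag{6}$$
Thus $p_0(t)=e^{-\int_0^tb_0}$, and $p_n(t)=\int_0^te^{-\int_s^tb_n}\,b_{n-1}(s)p_{n-1}(s)\,ds$ for $n\ge1$. By induction, $p_n$ is continuous in $(t,x)$ and
$$0\le p_n(t,x)\le\frac{(M_Rt)^n}{n!}\quad\text{if }xe^t\le R,\qquad\text{where } M_R=\sup_{(0,R]}B<\infty. \tag{7}$$
Define the kernel
$$P_tg(x)=\sum_{n\ge0}p_n(t,x)\,g(z_n(t)).$$
By (7), $P_tg(x)$ is continuous in $(t,x)$ for $g\in C_b$. Kernels act on measures by $\langle mP_t,g\rangle=\langle m,P_tg\rangle$. Note that $\delta_xP_t$ is carried by $O(xe^t)$.

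**Lemma 1.** *The family $(P_t)$ is a semigroup of Markov kernels. For $g\in D$,*
$$P_tg=g+\int_0^tP_sLg\,ds, \tag{8}$$
$$P_tg\in D\quad\text{and}\quad LP_tg=P_tLg. \tag{9}$$

*Proof.* By (6),
$$\frac d{dt}\sum_{n=0}^Np_n\,g(z_n)=\sum_{n=0}^Np_n\,Lg(z_n)-b_Np_N\,g(z_{N+1}).$$
Integrate in time and let $N\to\infty$, using (7). This gives (8), and the choice $g=1$ gives $P_t1=1$.

As functions of $t$, the sequences $p_n(s+t,x)$ and $\sum_{k=0}^np_k(s,x)\,p_{n-k}(t,z_k(s))$ solve the same triangular system with the same initial values. Hence $P_{s+t}=P_sP_t$.

Let $\varphi=P_tg\in C_b$. As $\varepsilon\downarrow0$, we have $p_1(\varepsilon,x)=\varepsilon B(x)+o(\varepsilon)$ and $\sum_{n\ge2}p_n(\varepsilon,x)=o(\varepsilon)$. Therefore
$$P_\varepsilon\varphi(x)=\varphi(xe^\varepsilon)+\varepsilon B(x)\big(\varphi(x/2)-\varphi(x)\big)+o(\varepsilon).$$
By (8), also $P_\varepsilon\varphi(x)=P_{t+\varepsilon}g(x)=\varphi(x)+\varepsilon P_tLg(x)+o(\varepsilon)$. So $\varphi$ has a right derivative, given by
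$$x\varphi'_+(x)=P_tLg(x)-B(x)\big(\varphi(x/2)-\varphi(x)\big).$$
A continuous function with a continuous right derivative is $C^1$. This proves (9). ∎

**Proof of (a).** By (8) and Fubini's theorem, $m_0P_t$ is a solution of (5).

Conversely, let $(m_s)$ be a solution and let $g\in D$. Put
$$I(s,t)=\langle m_s,P_tg\rangle,\qquad J(s,t)=\langle m_s,P_tLg\rangle.$$
The function $J$ is separately continuous, hence Borel. It is locally bounded, because the total variation of $m_s$ is locally bounded by the uniform boundedness principle. We have $\partial_sI=J$ by (5) and (9), and $\partial_tI=J$ by (8). Integrating $J$ over the triangle $\{s,t\ge0,\ s+t\le\tau\}$ in both orders gives
$$\int_0^\tau\big[I(\tau-t,t)-I(0,t)\big]\,dt=\int_0^\tau\big[I(s,\tau-s)-I(s,0)\big]\,ds.$$
The first terms on the two sides cancel. Differentiating in $\tau$ then gives $I(\tau,0)=I(0,\tau)$. Since $D$ contains $C_c^1$, this means $m_\tau=m_0P_\tau$. ∎

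## 3. The key estimate

From now on, assume (H2) as well. Fix $r_1<1<r_2$ and put
$$\alpha=1-r_1,\qquad\beta=r_2-1,\qquad V(x)=x^{-\alpha}+x^\beta,\qquad\|m\|_V=\int V\,d|m|.$$
Then $V\ge1$ and $\|\mu\|_{\mathcal M(w)}=\|x\mu\|_V$. By (H2), we can choose $0<x_-<1<x_+$ such that
$$B\le\frac{\alpha}{2\cdot4^{\alpha}}\ \text{ on }(0,x_-],\qquad B\ge\frac{3\beta}{1-4^{-\beta}}\ \text{ on }[x_+,\infty).$$
Set
$$E(z)=\exp\Big(-\int_{x_-}^z\frac{1+B(s)}s\,ds\Big),\qquad a=\frac12\min\Big\{\alpha,\ \beta,\ \frac{E(x_+)}2\Big\},\qquad\kappa=x_-^{-\alpha}+x_+^\beta. \tag{10}$$
Our comparison function is the continuous, piecewise $C^1$ function
$$\Phi(z)=\begin{cases}(z/x_-)^{2\alpha},&z\le x_-,\\ 2-E(z),&x_-\le z\le x_+,\\ \big(2-E(x_+)\big)(x_+/z)^{2\beta},&z\ge x_+.\end{cases}$$

**Lemma 2.** *We have $V^{-2}\le\Phi\le2\kappa^2V^{-2}$, and for $z\ne x_\pm$,*
$$z\Phi'(z)-B(z)\big(\Phi(2z)-\Phi(z)\big)\ge2a\,\Phi(z). \tag{11}$$

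*Proof.* Let $W(z)=\max\{(x_-/z)^\alpha,\,1,\,(z/x_+)^\beta\}$. Then $W^{-2}\le\Phi\le2W^{-2}$ and $W\le V\le\kappa W$, which gives the first claim. For (11) there are three cases.

- If $z<x_-$, then $\Phi(2z)\le2W(2z)^{-2}\le2\cdot4^\alpha\Phi(z)$. The left side of (11) is at least $\big(2\alpha-2\cdot4^\alpha B(z)\big)\Phi(z)\ge\alpha\Phi(z)$.
- If $x_-<z<x_+$, then $z\Phi'(z)=(1+B(z))E(z)$, and $\Phi(2z)-\Phi(z)\le E(z)$ because $\Phi\le2$. The left side is at least $E(z)\ge\frac12E(x_+)\Phi(z)$.
- If $z>x_+$, the left side equals $\big((1-4^{-\beta})B(z)-2\beta\big)\Phi(z)\ge\beta\Phi(z)$. ∎

**Proposition 3.** *For every $x>0$, every probability measure $\sigma$ on $O(x)$ and every $t\ge0$,*
$$\|\delta_xP_t-\sigma P_t\|_V\le C_0\,e^{-at}\big(V(x)+\langle\sigma,V\rangle\big), \tag{12}$$
*where $C_0=3\kappa(1+2^\alpha)\big[(1-2^{-\alpha})^{-1}+(1-2^{-\beta})^{-1}\big]$.*

*Proof.* By averaging, it suffices to treat $\sigma=\delta_y$. By symmetry we may take $y=2^{-j}x$ with $j\ge1$. Put $v=V(x)+V(y)$.

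*Step 1: cumulative sums.* The measure $\delta_xP_t-\delta_yP_t$ has mass $d_n=p_n(t,x)-p_{n-j}(t,y)$ at $z_n=2^{-n}e^tx$. The sequence $(d_n)$ satisfies the differential equations in (6). Let $F_n=d_0+\dots+d_n$ and $F_{-1}=0$. Summing the equations gives
$$\dot F_n=b_n(F_{n-1}-F_n),\qquad F_n(0)=\mathbf 1_{n<j}\qquad(n\ge0). \tag{13}$$
Also $|F_n|\le1$, since $F_n$ is a difference of two numbers in $[0,1]$.

*Step 2: comparison.* Let $G_n(t)=v^2e^{-2at}\Phi(z_n(t))$ for $n\ge-1$. Since $z_{n-1}=2z_n$, inequality (11) says that
$$\dot G_n\ge b_n(G_{n-1}-G_n),$$
except at the at most two times when $z_n=x_\pm$. For $0\le n<j$ we have $y\le z_n(0)\le x$. Hence $V(z_n(0))\le y^{-\alpha}+x^\beta\le v$, and $G_n(0)\ge1$ by Lemma 2.

So for either choice of sign, $H_n=G_n\pm F_n$ satisfies $H_{-1}\ge0$, $H_n(0)\ge0$ and
$$\frac d{dt}\Big(e^{\int_0^tb_n}H_n\Big)\ge e^{\int_0^tb_n}\,b_nH_{n-1}.$$
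By induction on $n$, every $H_n$ is nonnegative. Thus $|F_n|\le G_n$, and Lemma 2 gives
$$|F_n|\le\min\big\{1,\ \Lambda^2V(z_n)^{-2}\big\},\qquad\text{where }\Lambda=\sqrt2\,\kappa\,v\,e^{-at}. \tag{14}$$

*Step 3: summation.* Let $r\in\{-\alpha,\beta\}$. Since $V(z)\ge z^r$, (14) gives
$$\sum_{n\ge0}z_n^r|F_n|\le\sum_{z_n^r\le\Lambda}z_n^r+\sum_{z_n^r>\Lambda}\Lambda^2z_n^{-r}\le\frac{2\Lambda}{1-2^{-|r|}}.$$
Indeed, both sums are geometric, with all terms at most $\Lambda$. Finally, $V(z/2)\le2^\alpha V(z)$, so
$$\|\delta_xP_t-\delta_yP_t\|_V=\sum_{n\ge0}V(z_n)|F_n-F_{n-1}|\le(1+2^\alpha)\sum_{n\ge0}V(z_n)|F_n|\le C_0\,v\,e^{-at}.\qquad∎$$

## 4. The periodic limit

Let $x\in[1,2]$. Then $2^{-n}\le z_n(T)\le4$, so (7) gives
$$P_TV(x)\le K:=4^\beta+\exp(2^\alpha M_4T).$$
Also $V(x)\le K$. The probability measure $\sigma=\delta_xP_T$ is carried by $O(2x)=O(x)$, so (12) yields
$$\|\delta_xP_{nT}-\delta_xP_{(n+1)T}\|_V\le2C_0K\,2^{-an}.$$
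Hence $\delta_xP_{nT}$ converges in $\|\cdot\|_V$ to a probability measure $\pi_x$ on $O(x)$, and
$$\langle\pi_x,V\rangle\le K':=K+\frac{2C_0K}{1-2^{-a}}.$$
By (12), all starting points in one orbit give the same limit. So $\pi_x=\lim_n\delta_xP_{nT}$ exists for every $x>0$, satisfies the same bound, and $\pi_{2x}=\pi_x$. As a limit in total variation, it does not depend on $\alpha$ or $\beta$.

Define Markov kernels $\Pi_t$ by $\delta_x\Pi_t=\pi_{xe^t}$. They are $T$-periodic in $t$, and
$$\Pi_0\Pi_t=\Pi_t=\Pi_0P_t. \tag{15}$$
The first equality holds because $\pi_x$ is carried by $O(x)$. For the second, $\delta_xP_t$ is carried by $O(xe^t)$, so by dominated convergence
$$\pi_xP_t=\lim_n\delta_xP_{nT}P_t=\lim_n(\delta_xP_t)P_{nT}=\pi_{xe^t}.$$
Now take $\sigma=\pi_x$ in (12). Since $V\ge1$,
$$\|\delta_xP_t-\delta_x\Pi_t\|_V\le Ce^{-at}V(x),\qquad\text{where }C=C_0(1+K'). \tag{16}$$
We define $\rho_t$ by $x\rho_t=m_0\Pi_t$, where $m_0=x\mu_0$.

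**Proof of (b).** By (16) and dominated convergence,
$$\|e^{-t}\mu_t-\rho_t\|_{\dot{\mathcal M}}\le\int\min\{2,\ Ce^{-at}V(x)\}\,|m_0|(dx)\longrightarrow0.$$
Let $(\rho'_t)$ be another periodic family as in (b), and let $f\in\dot{\mathcal C}_0$. Then $\langle\rho_t-\rho_t',f\rangle$ is periodic and tends to $0$, so it vanishes. Hence $\rho'_t=\rho_t$. ∎

**Proof of (c).** We have $\|m_0\Pi_0\|_V\le K'\|\mu_0\|_{\dot{\mathcal M}}$, so $\rho_0\in\mathcal M(w)$. Put $m=m_0-m_0\Pi_0=x(\mu_0-\rho_0)$. By (15), $m_0(P_t-\Pi_t)=m(P_t-\Pi_t)$. Integrating (16) against $|m|$ gives
$$\|m_0P_t-m_0\Pi_t\|_V\le Ce^{-at}\|m\|_V,$$
which is the stated estimate. ∎

## 5. Identification of the limit: proof of (d)

**The eigenfunction.** Define
$$\mathcal U_0(x)=\frac{\pi_x(\{x\})}{Tx^2}.$$
Since $\pi_z=\pi_x$ for $z\in O(x)$, we have
$$\pi_x=T\sum_{z\in O(x)}z^2\,\mathcal U_0(z)\,\delta_z,$$
and this gives (4). By (16), $\pi_x(\{x\})$ is the locally uniform limit of $p_n(nT,x)$, so $\mathcal U_0$ is continuous. The bound $\pi_x(\{x\})\le K'/V(x)$ holds for all $\alpha,\beta>0$, with $K'$ depending on them. Hence $x^r\mathcal U_0\in L^1\cap L^\infty$ for all $r$.

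The orbits $O(e^s)$, $0\le s<T$, partition $(0,\infty)$. So for bounded Borel $g$,
$$\frac1T\int_0^T\langle\pi_{e^s},g\rangle\,ds=\int_0^\infty g(z)\,z\,\mathcal U_0(z)\,dz. \tag{17}$$
Thus $\bar\pi=x\,\mathcal U_0\,dx$ is the average of $\pi_{e^s}$ over a period, and in particular a probability measure. Since $\pi_{e^s}P_t=\pi_{e^{s+t}}$, we have $\bar\pi P_t=\bar\pi$. By (8), $\langle\bar\pi,Lg\rangle=0$ for all $g\in C_c^1$. Equivalently, $\int\mathcal U_0\,(\mathcal Af-f)\,dx=0$ for all $f\in C^1_c$, which is the weak form of (2).

**The Fejér formula.** Let $f=xg\in\dot{\mathcal C}$ and $h(s)=\langle\pi_{e^s},g\rangle$. The function $h$ is $T$-periodic. It is continuous, because by (16) it is the locally uniform limit of $P_{nT}g(e^s)$. On $O(e^s)$ we have $z^{-ik\omega}=e^{-ik\omega s}$. So (17), applied to $z^{-ik\omega}g(z)$, gives the Fourier coefficients of $h$:
$$\frac1T\int_0^Th(s)e^{-ik\omega s}\,ds=\langle\nu_k,f\rangle.$$
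By Fejér's theorem, uniformly in $x$,
$$\Pi_tg(x)=h(t+\log x)=\lim_{N\to\infty}\sum_{k=-N}^N\Big(1-\frac{|k|}N\Big)\langle\nu_k,f\rangle\,e^{ik\omega t}x^{ik\omega}.$$
Integrating against the finite measure $x\mu_0$ gives (3).

**Uniqueness of the eigenfunction.** In [GM] this fact is quoted from [DG] in order to define $\mathcal U_0$, so their theorem is already proved. We include an argument because (H2) is weaker than their assumptions.

Let $\mathcal U\ge0$ be a weak solution of (2) with $\int x\,\mathcal U\,dx=1$, and put $\eta=x^2\mathcal U$. Then $x\eta'(x)=(B\eta)(2x)-(B\eta)(x)$. So $\eta$ has a $C^1$ version, and for some constant $c$,
$$\eta(x)=c+\int_x^{2x}B(s)\eta(s)\,\frac{ds}s.$$
Since $\int\eta\,dx/x=1$ and $B$ is bounded near $0$, the integral tends to $0$ as $x\to0$. Integrability of $\eta(x)/x$ then forces $c=0$. Tonelli's theorem gives $T\int B\eta\,ds/s=1$, so $\eta$ vanishes at both $0$ and $\infty$.

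For $g\in D$, put $\psi(x)=B(x)\eta(x)g(x/2)$, which is integrable for $dx/x$. Then
$$\eta\,Lg=x(\eta g)'+\psi(x)-\psi(2x),$$
so $\int\eta\,Lg\,dx/x=0$. Thus $m=x\,\mathcal U\,dx$ is a constant solution of (5). By (a) and (b), $m=mP_{t+nT}\to m\Pi_t$ as $n\to\infty$, for every $t$. Averaging $m=m\Pi_t$ over $t\in[0,T]$ and using (17) gives $m=\bar\pi$. Hence $\mathcal U=\mathcal U_0$. ∎
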